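\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathscr D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ztop}{Z^{\mathrm{top}}_{F,0}}

\title[Multivariable strong monodromy for plane curves]
{An Elementary Proof of the Multivariable Strong Monodromy Conjecture
for Plane Curves}
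\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tan's theorem that the polar locus
of the local topological zeta function of a tuple of plane curve germs lies
in the zero locus of its Bernstein--Sato ideal. No reducedness or
coprimality is assumed. At a negative real parameter outside the zero locus,
one Laurent coefficient of the functional equation yields a rational
one-form on each exceptional curve that could contribute a pole. This form
has no zeros and only simple poles. It therefore has two poles with opposite
residues, and the contribution of the curve cancels. The proof uses no
periods, local systems, or cohomology, and it does not rely on the
one-variable case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bernstein--Sato polynomials and zeta functions}

The Bernstein--Sato polynomial of a holomorphic germ $f$ generates the ideal
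of all $b(s)$ for which $b(s)f^s$ can be obtained from $f^{s+1}$ by a
differential operator depending polynomially on $s$. The topological zeta
function of Denef and Loeser \cite{DL} is a rational function of $s$,
computed from an embedded resolution of $f$. According to the Strong
Monodromy Conjecture, each pole of the second invariant is a root of the
first.

\subsection{The multivariable problem}

Fix nonzero germs $f_1,\ldots,f_r$ in the maximal ideal of $\OO_{X,0}$,
where $(X,0)$ is a germ of a smooth complex surface. Write
$F=(f_1,\ldots,f_r)$, $h=\prod_if_i$, and $F^s=\prod_if_i^{s_i}$. With
$\D_{X,0}$ the ring of germs of holomorphic differential operators, the
Bernstein--Sato ideal of $F$ is
\[
 B_{F,0}=\{\,b\in\C[s_1,\ldots,s_r] : b(s)F^s\in\D_{X,0}[s]\,hF^s\,\}.
\]
Budur \cite[Conjecture~1.17]{Budur} conjectured, in every dimension, that
its zero locus $Z(B_{F,0})\subseteq\C^r$ contains the polar locus
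$\PL(\Ztop)$ of the multivariable topological zeta function. That function
is recalled in \eqref{eq:zeta}.

\subsection{Previous results}

For a single plane curve, the conjecture follows from work of Loeser
\cite{Loeser} and Veys \cite{Veys}. Blanco \cite{Blanco} extended Loeser's
method and proved the statement with multiplicities. For tuples of plane
curves, the weaker statement about monodromy is due to Nicaise
\cite{Nicaise}.

Budur's conjecture for plane curves was proved by Tan \cite{Tan}. His proof
has separate cases for strict transforms, for crossings of two components
that define the same hyperplane, and for rupture components. In the last
case he passes to a single function $\prod_if_i^{b_i}$ and imports two
results of \cite{Blanco}. These are bounds on residue numbers and the
nonvanishing of a twisted cohomology class, which rests on a theorem of
Deligne--Mostow \cite[Proposition~2.14]{DM}. Tube integrals and twisted de
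Rham duality then link this class to the functional equation.

Two later papers treat one function in arbitrary dimension. Esterov
\cite{Esterov} proves the conjecture for poles of order at least $n-1$ in
$n$ variables, using periods over Leray tubes and antiderivatives of residue
forms on cyclic covers. Budur--Shi--Zuo \cite{BSZ} obtain roots from the
divisors of the log canonical modification, using vanishing theorems and
archimedean zeta integrals.

\subsection{Main result}

We give a new proof of the main theorem of \cite{Tan}, in its full
generality.

\begin{maintheorem}[{=\,Theorem~\ref{thm:main}}]\label{thm:A}
Every tuple $F$ of nonzero nonunit holomorphic germs on a smooth complex
surface germ satisfies
\[
 \PL\bigl(\Ztop\bigr)\subseteq Z(B_{F,0}).
\]
\end{maintheorem}

We assume only textbook material: embedded resolution of plane curves, the
Poincar\'e residue of a two-form with a simple pole, and the fact that a
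nonzero rational one-form on $\PP^1$ has degree $-2$ and residues summing to
zero.

\subsection{Outline of the proof}

Let $a\notin Z(B_{F,0})$ be a negative real point on the candidate polar
hyperplane of an exceptional curve $E$. The residue of
$F^a\,dz_1\wedge dz_2$ along $E$ is a multivalued one-form $\rho$, which
behaves like $y^{\epsilon_p-1}dy$ at each $p\in E$. There are three steps.
\begin{enumerate}
\item An induction on the blow-ups gives $\epsilon_p\le1$
(Lemma~\ref{lem:bound}).
\item In the chart in which $E$ is created, one Laurent coefficient of the
functional equation gives a primitive $\Phi$ of $\rho$ such that
$d\Phi/\Phi$ is rational (Lemma~\ref{lem:primitive}).
\item By the first step, $d\Phi/\Phi$ has no zeros. Hence it has exactly two
poles, and their residues cancel. This is the vanishing of the contribution
of $E$ to the pole (Proposition~\ref{prop:two}).
\end{enumerate}

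Several ideas come from earlier work. From \cite[Sections~2--4]{Tan} we keep
the general plan: evaluate the functional equation at a point, integrate by
parts, take a residue along $E$, and use Zariski density. The inequality in
the first step goes back to Loeser \cite[Proposition~II.3.1]{Loeser} and is
generalized in \cite{Blanco,Esterov}. We prove it by the standard argument
that a boundary of multiplicity less than one on a smooth surface is
terminal; compare \cite[Section~2.2]{Kollar}. The second step is an explicit
instance of the classical principle that exact forms have exact residues
\cite{Leray}. The closest precedent for the third step is \cite{Esterov},
where a hypothetical antiderivative is also confronted with
$\epsilon_p\le1$, by means of its norm from a cyclic cover and the
Riemann--Hurwitz formula.

The simplification comes from reading the primitive directly off the
differential operator. No cycle, covering, or cohomology class has to be
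constructed, and no nonvanishing theorem is needed. The same argument
handles simple and double poles, all valencies, and integral as well as
nonintegral exponents. The resolution need not be minimal, and $a$ need not
be rational.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves the inequality.
Section~\ref{sec:powers} evaluates the functional equation.
Section~\ref{sec:residue} carries out the second and third steps, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:A}.
Section~\ref{sec:summary} comments on the scope of the argument.

\section{Preliminaries and numerical data}\label{sec:prelim}

\subsection{The resolution formula}

Choose coordinates $z_1,z_2$ on a small representative $X$, and put
$\omega=dz_1\wedge dz_2$. Let
\[
 \pi:Y=X_m\to X_{m-1}\to\cdots\to X_0=X,\qquad m\ge0,
\]
be a sequence of blow-ups of points over $0$ such that the reduced total
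transform of $(h=0)$ has simple normal crossings. Let $J$ be its set of
components. For $A\in J$, let $A^\circ$ be the set of points of $A$ that lie
on no other component, and put
\[
 N_A=\bigl(\ord_A(f_i\circ\pi)\bigr)_{i},\qquad
 \nu_A=1+\ord_A(\pi^*\omega),\qquad
 L_A(s)=N_A\cdot s+\nu_A .
\]
The vector $N_A$ is nonzero with nonnegative entries. We have $\nu_A\ge1$,
with equality for strict transforms. The local topological zeta function is
\begin{equation}\label{eq:zeta}
 \Ztop=\sum_{A\in J}\frac{\chi(A^\circ\cap\pi^{-1}(0))}{L_A}
 +\sum_{\{A,A'\}}\frac{\#(A\cap A'\cap\pi^{-1}(0))}{L_AL_{A'}},
\end{equation}
where the second sum runs over the two-element subsets of $J$. Its polar
locus is the zero set of its denominator in lowest terms. The proof below
applies to any choice of $\pi$.

Let $E\in J$ be exceptional, so that $E\simeq\PP^1$ and
$E\subseteq\pi^{-1}(0)$. For $p\in E$, define
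\[
 \epsilon_p(s)=
 \begin{cases}
  L_A(s)&\text{if $p$ lies on a component $A\ne E$,}\\
  1&\text{if $p\in E^\circ$.}
 \end{cases}
\]
The curve $E$ will always be clear from the context. Since
$\chi(E^\circ)=2-\#(E\setminus E^\circ)$, the terms of \eqref{eq:zeta} that
involve $E$ add up to $R_E/L_E$, where
\begin{equation}\label{eq:R}
 R_E(s)=2+\sum_{p\in E}\Bigl(\frac1{\epsilon_p(s)}-1\Bigr).
\end{equation}
Only finitely many summands are nonzero.

\subsection{A bound for the exponents}

\begin{lemma}\label{lem:bound}
Let $a\in\R_{\le0}^r$, and let $E$ be an exceptional curve with $L_E(a)=0$.
Then $\epsilon_p(a)\le1$ for every $p\in E$.
\end{lemma}

\begin{proof}
Let $\pi_k:X_k\to X$ be the composite map, and consider the real divisor
\[
 \Delta_k=-\sum_ia_i\Div(f_i\circ\pi_k)-\Div(\pi_k^*\omega).
\]
Then $\Delta_0$ is effective and $\Delta_m=\sum_{A\in J}(1-L_A(a))A$. Write
$\Delta_k^+$ for the part of $\Delta_k$ with positive coefficients. We claim
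that, for every $p\in X_k$,
\begin{equation}\label{eq:alternative}
 \Delta_k\text{ is effective near }p,\qquad\text{or}\qquad
 \mult_p\Delta_k^+<1 .
\end{equation}

This holds for $k=0$. Assume it for $k$, and let $X_{k+1}\to X_k$ be the
blow-up of $q$, with exceptional curve $G$. Only the points of $G$ need to
be checked. With a tilde denoting strict transform,
\[
 \Delta_{k+1}=\widetilde\Delta_k+(\mult_q\Delta_k-1)\,G .
\]
If $\mult_q\Delta_k^+<1$, then the coefficient of $G$ is negative, so
$\Delta_{k+1}^+$ is the strict transform of $\Delta_k^+$. The multiplicity
of a curve does not increase under strict transform, so
$\mult_p\Delta_{k+1}^+<1$ for all $p\in G$. If $\mult_q\Delta_k^+\ge1$, then
$\Delta_k=\Delta_k^+$ near $q$ by \eqref{eq:alternative}, so $\Delta_{k+1}$
is effective near $G$. This proves the claim.

Now let $p\in E$. The coefficient of $E$ in $\Delta_m$ is $1$, so the second
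alternative in \eqref{eq:alternative} fails at $p$. Therefore
$1-L_A(a)\ge0$ for every component $A$ through $p$.
\end{proof}

\section{Real powers and the Bernstein--Sato ideal}\label{sec:powers}

For $a\in\R^r$, we regard $F^a=\prod_if_i^{a_i}$ as a multivalued function
on $X\setminus(h=0)$. Any two of its local branches differ by a nonzero
constant factor.

\begin{lemma}\label{lem:evaluate}
Let $a\in\R^r\setminus Z(B_{F,0})$.
\begin{enumerate}
\item[(i)] Every strict transform $C\in J$ satisfies $L_C(a)\ne0$.
\item[(ii)] There are $c\in\OO_{X,0}$ and a one-form $\eta$ with
coefficients in $\OO_{X,0}[h^{-1}]$ such that, after shrinking $X$, every
branch of $F^a$ satisfies
\begin{equation}\label{eq:exact}
 (1-ch)\,F^a\omega=d(F^a\eta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b\in B_{F,0}$ with $b(a)\ne0$. Substitute $s=a$ in a functional
equation for $b$, and divide by $b(a)$. After shrinking $X$, we obtain a
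holomorphic differential operator $P$ on $X$ such that, for every branch,
\begin{equation}\label{eq:P}
 F^a=P(hF^a).
\end{equation}

(i) Suppose that $L_C(a)=0$, that is, $N_C\cdot a=-1$. Take a point of
$\pi(C)\setminus\{0\}$ close to $0$, and let $x$ be a reduced local equation
of $\pi(C)$ there. Then $F^a$ is a unit times $1/x$, and $x$ divides $h$.
Thus the right side of \eqref{eq:P} is holomorphic at this point, while the
left side has a pole. This is a contradiction.

(ii) By moving the derivatives to the left, write
$P=c+\partial_{z_1}P_1+\partial_{z_2}P_2$ with $c\in\OO_{X,0}$ and
$P_1,P_2\in\D_{X,0}$. We have $P_j(hF^a)=g_jF^a$ with
$g_j\in\OO_{X,0}[h^{-1}]$. Then \eqref{eq:P} reads
\[
 (1-ch)F^a=\partial_{z_1}(g_1F^a)+\partial_{z_2}(g_2F^a),
\]
which is \eqref{eq:exact} for $\eta=g_1\,dz_2-g_2\,dz_1$.
\end{proof}

\section{Residues on an exceptional curve}\label{sec:residue}

In this section, $E$ is an exceptional curve and $a\in\R^r$ satisfies
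$L_E(a)=0$. We abbreviate $\epsilon_p(a)$ to $\epsilon_p$.

\subsection{The residue form}

Given $p\in E$, choose coordinates $(x,y)$ on $Y$ centred at $p$ such that
$E=(x=0)$ and the other component through $p$, if there is one, is $(y=0)$.
By the definition of the forms $L_A$,
\[
 \pi^*(F^a\omega)=U(x,y)\,y^{\epsilon_p-1}\,\frac{dx}x\wedge dy
\]
for a holomorphic unit $U$. In particular, near a point of $E^\circ$, each
branch of $\pi^*(F^a\omega)$ is a meromorphic two-form with a simple pole
along $E$. Its Poincar\'e residue does not depend on the coordinates. These
residues are the branches of a multivalued holomorphic one-form $\rho$ on
$E^\circ$, which is determined locally up to a nonzero constant factor. Near
any $p\in E$,
\begin{equation}\label{eq:rho}
 \rho=U(0,y)\,y^{\epsilon_p-1}\,dy,\qquad U(0,0)\ne0 .
\end{equation}

\subsection{A primitive from the functional equation}

\begin{lemma}\label{lem:primitive}
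If $a\notin Z(B_{F,0})$, then there is a nonzero rational one-form $\beta$
on $E$ such that, for every branch of $\rho$, the function
$\Phi=\rho/\beta$ satisfies $d\Phi=\rho$.
\end{lemma}

\begin{proof}
Let $q\in X_k$ be the point whose blow-up creates $E$. Take coordinates
$(u,v)$ centred at $q$, and put
\[
 u=x,\qquad v=xt .
\]
Then $t$ is an affine coordinate on $E\simeq\PP^1$. The later blow-ups
affect only finitely many points of $E$. Hence $(x,t)$ are coordinates on
$Y$ near a general point $p_0\in E$, with $E=(x=0)$. We compute near $p_0$.

A convergent series $\sum_ng_n(u,v)$, with $g_n$ homogeneous of degree $n$,
becomes $\sum_ng_n(1,t)x^n$. Taking quotients, we see that every meromorphic
germ at $q$ becomes a Laurent series in $x$ whose coefficients are
\emph{rational} functions of $t$. This applies to the pullbacks of the $f_i$
and to the coefficients of the pullback of $\eta$. Since $p_0$ is general,
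these finitely many series converge near $p_0$ for $x\ne0$. In particular,
\[
 f_i\circ\pi\in x^{N_{E,i}}\phi_i(t)\bigl(1+x\,\C(t)[[x]]\bigr),
 \qquad 0\ne\phi_i\in\C(t).
\]
Let $\psi$ be a branch of $\prod_i\phi_i^{a_i}$ near $p_0$. Since
$N_E\cdot a=-\nu_E$, the binomial series gives
$F^a\circ\pi\in x^{-\nu_E}\psi\,\C(t)[[x]]$. As $\nu_E$ is an integer, it
follows that
\[
 \pi^*(F^a\eta)=\sum_{n\in\mathbb Z}x^n\bigl(\xi_n(t)\,dx+\zeta_n(t)\,dt\bigr),
 \qquad \xi_n,\zeta_n\in\psi\,\C(t),
\]
with $\xi_n=\zeta_n=0$ for $n\ll0$. The pullback of \eqref{eq:exact} is
therefore
\[
 \pi^*\bigl((1-ch)F^a\omega\bigr)
 =\sum_n\bigl((n+1)\zeta_{n+1}-\xi_n'\bigr)\,x^n\,dx\wedge dt .
\]
Because $h\circ\pi$ vanishes on $E$, the left side has a simple pole along
$E$ with residue $\rho$. Comparing the coefficients of $x^{-1}$ gives
\[
 \rho=d\Phi,\qquad\text{where }\ \Phi=-\xi_{-1}\in\psi\,\C(t).
\]

The function $\Phi$ is nonconstant, since $\rho\ne0$. The form
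$d\psi/\psi=\sum_ia_i\,d\phi_i/\phi_i$ is rational, so $\beta=d\Phi/\Phi$ is
a nonzero rational one-form on $E$. By construction,
$d(\rho/\beta)=\rho$ near $p_0$. Finally, the quotient $d(\rho/\beta)/\rho$
does not depend on the branch of $\rho$, so it is a meromorphic function on
the connected curve $E^\circ$. It equals $1$ near $p_0$, hence everywhere.
\end{proof}

\subsection{Counting poles}

\begin{proposition}\label{prop:two}
Let $a\in\R_{\le0}^r\setminus Z(B_{F,0})$, and let $E$ be an exceptional
curve with $L_E(a)=0$. Then there are two distinct points $p_1,p_2\in E$
such that
\[
 \epsilon_{p_1}=-\epsilon_{p_2}\ne0,\qquad
 \epsilon_p=1\quad\text{for all }p\ne p_1,p_2 .
\]
In particular, $L_A(a)\ne0$ for every component $A\neq E$ that meets $E$,
and $R_E$ is regular at $a$ with $R_E(a)=0$.
\end{proposition}

\begin{proof}
Take $\beta$ and $\Phi=\rho/\beta$ from Lemma~\ref{lem:primitive}, and let
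$p\in E$. By \eqref{eq:rho}, near $p$ we have $\Phi=y^\lambda W(y)$, where
$W$ is a holomorphic unit and
\[
 \lambda=\epsilon_p-1-\ord_p\beta .
\]
Since $d\Phi=\rho$, we obtain
\[
 \beta=\frac{d\Phi}\Phi=\lambda\,\frac{dy}y+\frac{dW}W .
\]
If $\lambda\ne0$, then $\beta$ has a simple pole at $p$, and its residue is
$\lambda=\epsilon_p$. If $\lambda=0$, then $\beta$ is holomorphic at $p$,
and Lemma~\ref{lem:bound} gives
\[
 0\le\ord_p\beta=\epsilon_p-1\le0 .
\]
In this case $\epsilon_p=1$ and $\beta$ does not vanish at $p$.

Thus $\beta$ is a rational one-form on $\PP^1$ with no zeros and only simple
poles. Its divisor has degree $-2$, so it has exactly two poles $p_1,p_2$.
Their residues $\epsilon_{p_1},\epsilon_{p_2}$ are nonzero and add up to
zero. Formula \eqref{eq:R} now gives
$R_E(a)=1/\epsilon_{p_1}+1/\epsilon_{p_2}=0$.
\end{proof}

\section{Strong monodromy for tuples of plane curves}\label{sec:main}

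\subsection{Completion of the proof}

\begin{theorem}\label{thm:main}
Every tuple $F$ of nonzero nonunit holomorphic germs on a smooth complex
surface germ satisfies $\PL(\Ztop)\subseteq Z(B_{F,0})$.
\end{theorem}

\begin{proof}
Write $\Ztop=M/Q$ with coprime polynomials $M$ and $Q$. Let $H$ be an
irreducible component of $(Q=0)$. By \eqref{eq:zeta}, we have $H=(L=0)$,
where $L=N\cdot s+\nu$ is one of the forms $L_A$. Then $L$ divides $Q$ and
does not divide $M$.

Suppose that some $b\in B_{F,0}$ does not vanish identically on $H$. Let $S$
be the set of $A\in J$ for which $L_A$ is a constant multiple of $L$. The
polynomial
\[
 b\cdot M\cdot\prod_{A\notin S}L_A
\]
does not vanish identically on $H$. The set $H\cap\R_{<0}^r$ is open in
$H\cap\R^r$ and contains the point $-(\nu/\sum_iN_i)(1,\ldots,1)$, so it is
Zariski dense in $H$. (For $r=1$ it equals $H$.) We may therefore choose
$a\in H\cap\R_{<0}^r$ at which this polynomial is nonzero. In particular,
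$a\notin Z(B_{F,0})$.

By Lemma~\ref{lem:evaluate}(i), every member of $S$ is exceptional. By
Proposition~\ref{prop:two}, no two members of $S$ meet. Hence each nonzero
term of \eqref{eq:zeta} involves at most one member of $S$, and
\[
 L\,\Ztop=\sum_{E\in S}\frac L{L_E}\,R_E+L\,Z',
\]
where $Z'$ is the sum of the terms that involve none. The function $Z'$ is
regular at $a$, and $L(a)=0$. Each $L/L_E$ is a constant, and each $R_E$ is
regular and zero at $a$ by Proposition~\ref{prop:two}. So $L\,\Ztop$ is
regular and zero at $a$. It follows that $M=(Q/L)\cdot L\,\Ztop$ vanishes at
$a$, contrary to the choice of $a$.

Thus every $b\in B_{F,0}$ vanishes on $H$.
\end{proof}

\subsection{A cusp and its tangent}

As an illustration, take $F=(z_2^2-z_1^3,\,z_2)$. Three blow-ups give
exceptional curves with
\[
 L_{E_1}=2s_1+s_2+2,\qquad L_{E_2}=3s_1+2s_2+3,\qquad L_{E_3}=6s_1+3s_2+5 .
\]
The curve $E_3$ meets $E_1$, $E_2$, and the strict transform of the cusp. A
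point $a\in\R_{<0}^2$ with $L_{E_3}(a)=0$ has $-5/6<a_1<0$, and the
exponents at the three intersection points are
\[
 \tfrac13,\qquad -a_1-\tfrac13,\qquad a_1+1 .
\]
All three differ from $1$, so Proposition~\ref{prop:two} forces
$a\in Z(B_{F,0})$. Hence $Z(B_{F,0})$ contains the line $(L_{E_3}=0)$.

The curve $E_1$ shows the other possibility. It meets only $E_3$, and
$L_{E_3}=-1$ on the line $(L_{E_1}=0)$. With the intersection point at
$t=\infty$, the form $\rho$ is a constant multiple of $dt$. One can take
$\beta=dt/t$, with residues $1$ and $-1$. Accordingly, the factor $L_{E_1}$
cancels: $R_{E_1}/L_{E_1}=3/L_{E_3}$.

\section{Summary and further questions}\label{sec:summary}

The only property of the factor $h$ in \eqref{eq:P} that we used is that it
vanishes on the curve. The same proof therefore gives Theorem~\ref{thm:A}
for the ideal
\[
 \{\,b : b(s)F^s\in\D_{X,0}[s]\,h_{\mathrm{red}}F^s\,\}\supseteq B_{F,0},
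\]
where $h_{\mathrm{red}}$ is a reduced equation of $(h=0)$.

The paper \cite{Tan} also compares motivic and topological pole orders and
proves results in higher dimension. Those are separate from
Theorem~\ref{thm:A} and are not reproved here. Our argument uses dimension
two in the induction of Lemma~\ref{lem:bound} and in the study of one-forms
on $E\simeq\PP^1$. It would be interesting to know whether iterated Laurent
coefficients, combined with Esterov's higher-dimensional form of
Lemma~\ref{lem:bound}, give a multivariable version of his theorem on poles
of order $n-1$.

\end{document}
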